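\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}

\begin{document}

\title{Threshold for global firing under noise and arbitrary diversity in excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the onset of global firing in coupled active rotators with weak noise and weak diversity. The result is proved for every coupling strength and every shape of the frequency distribution: the sign of one explicit average decides whether the ensemble stays at rest or fires forever. For finite variance, this confirms that the threshold equals the degree of entrainment. For power-law tails of index $\alpha<2$, the shift of the threshold is proportional to $\cos(\pi\alpha/2)$, so that diversity promotes firing if $\alpha>1$ and opposes it if $\alpha<1$. A loss of entrainment is therefore not sufficient to lower the threshold. For stable distributions with $\alpha\le1$, no amount of diversity makes a noiseless resting ensemble fire.
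\end{abstract}

\maketitle

An excitable unit rests until a large enough stimulus sends it on a stereotyped excursion, or firing. Neurons, lasers and many chemical reactions behave in this way, and their response to fluctuations has been studied extensively \cite{lindner}. When many such units are coupled, independent fluctuations can make them fire together and regularly, although none of them oscillates on its own.

For noisy active rotators this global firing was found by Shinomoto and Kuramoto \cite{sk} and later described by Gaussian closures \cite{gauss}. The closest rigorous results are those of Giacomin, Pakdaman, Pellegrin and Poquet \cite{gppp}, extended to weak bounded disorder in Ref.~\cite{glp} and to other excitable units in Ref.~\cite{lp}. They construct stable periodic solutions when the intrinsic dynamics is a small perturbation of the coupling and the noise. In the units used below, both of these must be large.

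Diversity among the units can replace the noise \cite{cartwright}. Tessone, Scir\`e, Toral and Colet \cite{tstc} proposed a common explanation. In their approximate theory, disorder of any origin lowers the firing threshold from $1$ to the Kuramoto parameter $\rho$. A moment expansion was then developed for finite variance \cite{komin}. Lorentzian diversity, however, induces no firing \cite{childs,lct}, and a similar anomaly occurs in spiking neurons \cite{pietras}. Lafuerza, Colet and Toral \cite{lct} derived exact equations for the noiseless stationary states (see also Ref.~\cite{klinshov}), and found the transition numerically for densities decaying at least as fast as an inverse cube. To our knowledge, no proof of the effect covers moderate or weak coupling, and no explicit criterion covers noise together with a general distribution.

In this work we obtain such a criterion and prove it from the dynamics. It holds for weak disorder at any positive coupling, and it requires no moments, symmetry or smoothness of the distribution. It establishes the law of Ref.~\cite{tstc} for finite variance and replaces it for heavy tails. The Lorentzian turns out to be the border between distributions that favor firing and distributions that suppress it. We also give two results for disorder that is not weak: firing is impossible for a whole class of distributions, and it ceases beyond explicit values of the noise or the diversity.

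The model is that of Ref.~\cite{tstc},
\begin{equation}\label{model}
\dot\phi_j=\omega_j-\sin\phi_j+\frac CN\sum_{k=1}^N\sin(\phi_k-\phi_j)+\sqrt D\,\xi_j ,
\end{equation}
with $C>0$, $D\ge0$, independent unit white noises $\xi_j$, and frequencies $\omega_j$ drawn from a distribution $g$. We study its standard mean-field limit \cite{dpdh}, in which a typical unit has a frequency $w$ with law $g$ and obeys
\begin{equation}\label{mf}
d\phi=\left[w-\sin\phi+C\,{\rm Im}(ze^{-i\phi})\right]dt+\sqrt D\,dW,\qquad
z=\rho e^{i\Psi}=\E\,e^{i\phi}.
\end{equation}
Here $\E$ is the ensemble average and $W$ is a Wiener process. For $D=0$ no limit is needed, since Eq.~(\ref{model}) with any $N$ is Eq.~(\ref{mf}) for the empirical distribution.

The amplitude $\rho$ measures entrainment. We count one global firing each time the continuous phase $\Psi$ reaches a new value $3\pi/2+2\pi n$. An initial condition is called \emph{entrained} if $\E[1-\cos(\phi(0)-\theta_0)]\le v$ for some $\theta_0$, where $v>0$ depends only on $C$ and is fixed below. When $D=0$ we require this bound for each unit. Phases and frequencies may be correlated.

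Let $\nu=w-1$ be the distance of a unit from its own threshold, and put
\[
a=\sqrt{1+C^2},\qquad \Omega(w)={\rm sgn}(w)\sqrt{(w^2-a^2)_+},\qquad \Lambda(w)=\sqrt{(a^2-w^2)_+},
\]
where $(\cdot)_+$ is the positive part. The size of the disorder and its net effect are measured by
\begin{equation}\label{gamma}
\epsilon=D+\E\min(\nu^2,1),\qquad
\Gamma=\frac D{4C}+\E\,\kappa(w),\qquad
\kappa(w)=\frac C{a^2}\left[C(w-\Omega)-\Lambda\right].
\end{equation}
The function $\kappa$ is bounded and uniformly continuous, and
\begin{equation}\label{taylor}
\kappa(1+\nu)=\nu+\frac{\nu^2}{2C^2}+O(|\nu|^3).
\end{equation}
In particular, $\Gamma\to0$ when $\epsilon\to0$.

Our main result is the following. \emph{Fix $C>0$ and $\eta>0$, and take any sequence of pairs $(D,g)$ with $0<\epsilon\to0$ and $|\Gamma|\ge\eta\epsilon$. For all sufficiently small $\epsilon$:}

\emph{(a) If $\Gamma>0$, every entrained solution fires forever. After a transient, $1-\rho(t)=O(\epsilon)$ and the time between firings is at most $(1+o(1))T$, where $T=\pi\sqrt{2/\Gamma}$. Moreover, Eq.~(\ref{mf}) has an exactly periodic solution that fires once per period and obeys the same bounds.}

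\emph{(b) If $\Gamma<0$ and all units start at a common phase $\theta_0\le\pi/2$, with $\theta_0\to\pi/2$, the ensemble never fires. In fact $\sup_t|z(t)-i|\to0$.}

\emph{(c) Suppose in addition that $\ln(1/D)=o(|\Gamma|^{-1/2})$, or that $\Prob(|\nu|>r)=o(\epsilon)$ for each $r>0$. Then the time between firings of an entrained solution is eventually $(1+o(1))T$ if $\Gamma>0$, and every entrained solution eventually stops firing if $\Gamma<0$.}

Since the sequence is arbitrary, the smallness required in (a) depends only on $C$ and $\eta$. Since $\eta$ is arbitrary, the threshold is $\Gamma=0$ up to $o(\epsilon)$.

The proof has three steps. We first show that entrainment survives for all times. We then compute the mean force on the ensemble while it is near $\pi/2$. Last, we follow its passage through this bottleneck. The letter $K$ denotes constants that may change from line to line and do not depend on $D$, $g$ or the solution.

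As a reference phase we use a noiseless test unit $\theta(t)$ with $w=1$ and $\theta(0)=\theta_0$, driven by the same field $z(t)$. Set $x=\phi-\theta$, $S=\E\sin x$ and $V=\E(1-\cos x)$, so that $z=e^{i\theta}(1-V+iS)$. Equation (\ref{mf}) gives, exactly,
\begin{align}
\dot\theta&=1-\sin\theta+CS,\label{theta}\\
dx&=\left[\nu-A\sin x+B(1-\cos x)\right]dt+\sqrt D\,dW,\label{x}
\end{align}
with $A=C(1-V)+\cos\theta$ and $B=\sin\theta-CS$.

For $C<1$ the restoring rate $A$ is negative during part of each firing, but it is positive on average. To see this, choose $0<\beta\le1$ with $\beta+\sqrt{2\beta}\le C/2$, and let $p=1-\sin\theta$ and $\ell=-\ln(p+\beta)$. As long as $CV\le\beta$ and $C|S|\le\beta$,
\[
|\cos\theta-\dot\ell|=\frac{|\cos\theta|\,|\beta-CS|}{p+\beta}\le\frac{2\beta\sqrt{2p}}{p+\beta}\le\sqrt{2\beta},
\]
and therefore
\begin{equation}\label{rate}
A-\dot\ell\ge C/2 .
\end{equation}

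We also have to show that the units which the noise expels from the cluster do not accumulate. The estimate will be used twice, so we state it in general. Consider $du=b\,dt+\sqrt D\,dW$ on the circle, with $b=f-A\sin u+B(1-\cos u)$ and deterministic time-dependent coefficients. Suppose that $|f|\le\bar f$, that $|A|,|B|,|\ell|\le L$, and that $A-\dot\ell\ge2\lambda>0$. Write $|u|$ for the distance to $0$ on the circle. We claim that there are $R$ and $K$, depending only on $L$ and $\lambda$, such that for $\bar f,D\le1/K$
\begin{align}
\E|u(t)|^4&\le K\left[e^{-\lambda t}|u(0)|^4+(\bar f^2+D)^2\right]&&\text{if }|u(0)|\le R,\label{L1}\\
\E|u(t)|^4&\le K(\bar f^2+D)^2&&\text{for any $u(0)$, if $D>0$ and $t\ge K\ln(1/D)$.}\label{L2}
\end{align}

The variable $q=e^\ell u$ has drift $e^\ell f-(A-\dot\ell)q+O(q^2)$. Choose a small $R_1$ such that, for $|q|\le2R_1$, the outward drift is at most $e^L\bar f-\lambda|q|$ and $\partial_ub\le-\lambda-\dot\ell$. Take $R=e^{-L}R_1$ and $\bar f\le\lambda R$. In this region Young's inequality gives, for the It\^o generator $\mathcal L$,
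\[
\mathcal L\,q^4\le-\lambda q^4+K(\bar f^2+D)^2,\qquad \mathcal L\,(|q|-R_1)_+^8\le KD^4 .
\]
Start from $|u(0)|\le R$ and stop the process when $|q|=2R_1$. By the second inequality, this happens before time $t$ with probability at most $KtD^4$. The first inequality then yields (\ref{L1}) for $t\le1/D$, and for all $t$ if $D=0$.

For $D>0$, put $t_1=(7/\lambda)\ln(1/D)$, take $t\ge t_1+D$, and let $\Phi$ be the random flow map from time $t-t_1$ to time $t$. We have just shown that $\E|\Phi(0)|^4\le K(\bar f^2+D)^2$, and that $\Phi'(0)=\exp\int\partial_ub\le KD^7$ outside an event of probability $KD^3$. Because $b$ contains only the first harmonic, $\Phi$ is a M\"obius map \cite{mobius} and satisfies
\[
\sin^2\frac{\Phi(u)-\Phi(0)}2=\Phi'(u)\,\Phi'(0)\sin^2\frac u2 ,
\]
as one checks by differentiating the logarithm of both sides in time. Since $\int\Phi'(u)\,du=2\pi$, outside that event the points with $|\Phi(u)-\Phi(0)|>D$ form a set of length at most $KD^5$.

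The position $u(t-t_1)$ is independent of $\Phi$, and it falls in any set of length $l$ with probability at most $K(l/D)^{1/2}$. Indeed, over the preceding time $D$, free diffusion produces a density bounded by $K/D$. The Girsanov factor for the drift has second moment at most $\exp(\sup b^2)$, and the Cauchy--Schwarz inequality gives the bound. Thus $|u(t)-\Phi(0)|\le D$ except with probability $KD^2$. This proves (\ref{L2}), and with it (\ref{L1}) for $t>1/D$.

We apply (\ref{L1}) to each unit in Eq.~(\ref{x}), with $\bar f=|\nu|$ and $\lambda=C/4$. The units for which $|\nu|$ or $|x(0)|$ is too large have total mass at most $K[\epsilon+V(0)]$. Hence, while (\ref{rate}) holds,
\begin{equation}\label{V}
V(t)\le K_1\left[V(0)+\epsilon\right],
\end{equation}
with $K_1\ge1$ depending only on $C$. As $S^2\le2V$, a small enough $v$ and $\epsilon\le v$ keep $CV$ and $C|S|$ strictly below $\beta$. By continuity, (\ref{rate}) and (\ref{V}) hold forever. We also take $v\le1-\cos R$. Using (\ref{L2}) if $D>0$ and (\ref{L1}) if $D=0$, we find a time $t_0$, common to all entrained solutions, after which
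\begin{equation}\label{moments}
\E\left[|x|^4\,\middle|\,w\right]\le K\left[\min(\nu^2,1)+\epsilon\right]^2,\qquad 1-\rho\le V\le K\epsilon .
\end{equation}
Now let $S_1=\E[\sin x;|\nu|\le1]$, where the semicolon restricts the average. Then $S=S_1+O(\epsilon)$, and Eqs.~(\ref{taylor}), (\ref{x}) and (\ref{moments}) give $\dot S_1=-AS_1+\Gamma+O(\epsilon)$. By (\ref{rate}), after increasing $t_0$,
\begin{equation}\label{S}
C|S|\le K_0|\Gamma|\qquad(t\ge t_0),
\end{equation}
with $K_0$ depending on $C$ and $\eta$. If all units start at $\theta_0$, we may take $t_0=0$.

For the second step, let $y=\theta-\pi/2$, taken in $(-\pi,\pi]$. Consider time intervals $I$ later than $t_0$, with length $|I|\to\infty$, on which $y\to0$ uniformly. On them $\delta=|A-C|+|B-1|\to0$. Writing $\langle\cdot\rangle$ for the time average over $I$, we shall show that
\begin{equation}\label{force}
\langle CS\rangle\ge\Gamma+o(|\Gamma|),
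\end{equation}
and identify three cases in which equality holds. We fix a small $r$ and divide the ensemble into a core, $|\nu|\le r$, and outliers, whose mass is at most $\epsilon/r^2$.

For the core we use the function
\[
U(x)=\Big(1+\frac\nu{2C^2}\Big)\sin x+\frac{1-\cos x}{2C}.
\]
It has $U'=1+(\nu+Cx)/2C^2+O(x^2)$ and $U''=1/2C+O(|x|)$. When the generator of Eq.~(\ref{x}) acts on it, the term $x^2/2$ of the drift cancels against $(\nu-Cx)(\nu+Cx)/2C^2$, leaving
\[
\mathcal LU=\nu+\frac{\nu^2}{2C^2}+\frac D{4C}-A\sin x+O\big(\delta(x^2+\nu^2)+|x|^3+|\nu|^3+D|x|\big).
\]
By (\ref{moments}), the remainder averages over the core to $O(r\epsilon)+o(\epsilon)$. By (\ref{moments}) and (\ref{S}), the core averages of $\sin x$ and of $U$ are $O(|\Gamma|)$ at fixed $r$. We may therefore replace $A$ by $C$, and drop the time average of $\frac d{dt}\E[U;|\nu|\le r]$, at a cost $o(|\Gamma|)$. With (\ref{taylor}),
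\begin{equation}\label{core}
\big\langle\E[C\sin x;|\nu|\le r]\big\rangle=\frac D{4C}+\E[\kappa;|\nu|\le r]+O(r\epsilon)+o(|\Gamma|).
\end{equation}

For the outliers we cut $I$ into windows of fixed length $\tau$. By Gronwall's inequality, in each window $x$ follows the frozen flow
\[
\dot X=b_0(X)=w-\cos X-C\sin X
\]
with a mean error $o(1)$, uniformly in $w$ and in the starting point. The rotation rate of this flow is $\Omega$, so $|X_\tau-X_0-\Omega\tau|\le2\pi$. Let $j=(\partial X_t/\partial X_0)^{-1}$. Integrating the identity $a^2\sin X=C(w-b_0)+b_0'$ gives
\[
a^2\int_0^\tau\sin X\,dt=C(w\tau-X_\tau+X_0)-\ln j(\tau).
\]
From $\dot j=-b_0'j$ and $b_0(X_t)j=b_0(X_0)$ we obtain the linear equation $\ddot j=(a^2-w^2)j+wb_0(X_0)$, with $j(0)=1$ and $|\dot j(0)|\le a$. Hence $j\le K(1+\tau)^2e^{\Lambda\tau}$ for $|w|\le2a$, while $j=b_0(X_0)/b_0(X_\tau)\le3$ for $|w|>2a$. Reversing time gives the same bounds for $1/j$. It follows that, for all $w$ and $X_0$,
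\begin{equation}\label{outliers}
\kappa-e_\tau\le\frac1\tau\int_0^\tau C\sin X\,dt\le\kappa+\Lambda+e_\tau,\qquad e_\tau=K\,\frac{\ln(2+\tau)}\tau ,
\end{equation}
where we used $2C\le a^2$. We average the lower bound over the outliers and add (\ref{core}). Letting $\epsilon\to0$, then $\tau\to\infty$, then $r\to0$ proves (\ref{force}). No assumption on the phases of the drifting units has been made.

The gap $\Lambda$ in (\ref{outliers}) allows for units that linger near the unstable zero of $b_0$. Outliers with $\Lambda<r^3$ contribute an excess of at most $r\epsilon$, which is harmless. For the others, $b_0$ has a stable zero $x_w$ with $b_0'(x_w)=-\Lambda$ and $C\sin x_w=\kappa(w)$. The estimates (\ref{L1}) and (\ref{L2}) apply to $u=x-x_w$, with $\ell=0$, $\lambda=r^3/4$ and $\bar f=o(1)$. Equality therefore holds in (\ref{force}) in each of the following cases.

(i) The outliers have mass $o(\epsilon)$ for each $r$. They can then be ignored.

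(ii) We have $\ln(1/D)=o(|I|)$. By (\ref{L2}), the units settle at $x_w$ within a negligible part of $I$.

(iii) All units start at $x=0$, and $y\to0$ uniformly from time $0$ to the end of $I$. Since $|b_0(0)|=|\nu|>r$, the outliers start away from the unstable zero. They come within $R$ of $x_w$ in a bounded time with probability $1-o(1)$, and (\ref{L1}) holds them there.

In the third step we rescale $Y=y/\sqrt{|\Gamma|}$ and $s=t\sqrt{|\Gamma|}$ in Eq.~(\ref{theta}), which reads $\dot y=1-\cos y+CS$. Take $M>1$ with $M^2\ge\pi^2K_0$. For $|Y|\ge M$, Eq.~(\ref{S}) gives $\dot y\ge y^2/\pi^2$, so this outer region is crossed forwards in a rescaled time at most $2\pi^2/M$. For $|Y|\le M$ the derivative $dY/ds$ is bounded. Any sequence of pieces of trajectory lying there, of fixed rescaled duration, thus has a uniformly convergent subsequence. Applying (\ref{force}) on every subinterval shows that the limit satisfies
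\begin{equation}\label{normal}
\frac{dY}{ds}\ge\frac{Y^2}2+{\rm sgn}\,\Gamma ,
\end{equation}
with equality in cases (i)--(iii). The hypotheses of (c) are cases (i) and (ii).

If $\Gamma>0$, a solution of (\ref{normal}) cannot stay in $[-M,M]$ longer than $\int_{-M}^M dY/(1+Y^2/2)$. In the case of equality, a crossing takes exactly this time. The integral tends to $\pi\sqrt2$ as $M\to\infty$. Since $\Psi=\theta+O(|\Gamma|)$, this proves the statements on firing times in (a) and (c).

If $\Gamma<0$ and equality holds, $Y$ cannot rise from $0$ to $1$. Otherwise, the final pieces of such passages would converge to a function that ends at its maximum, although it has $dY/ds\le-1/2$. This completes (c). Under the hypotheses of (b), we have $\min(y(0),-M\sqrt{|\Gamma|})\le y\le\sqrt{|\Gamma|}$ until $Y$ first reaches $1$. Case (iii) then applies, so $Y$ never reaches $1$, which is (b).

It remains to construct the periodic solution. We use Horn's theorem \cite{horn}. Let $\mathcal S_0\subset\mathcal S_1\subset\mathcal S_2$ be convex subsets of a Banach space, with $\mathcal S_0$ and $\mathcal S_2$ compact and $\mathcal S_1$ open in $\mathcal S_2$. A continuous map defined on $\mathcal S_2$ has a fixed point in $\mathcal S_0$ if all its iterates send $\mathcal S_1$ into $\mathcal S_2$ and all sufficiently high ones send it into $\mathcal S_0$.

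Let $D>0$ and $\Gamma>0$. Among the laws of $(x,w)$ with marginal $g$, in the bounded-Lipschitz norm, define the three sets by $V\le K\epsilon$, $V<v/2K_1$ and $V\le v$. Start at $\theta_0=-\pi/2$, and map the initial law to the law at the time when $\theta$ first reaches $3\pi/2$. We have shown that this time is finite. The map is continuous, because solutions depend continuously on their initial law and $\dot\theta\ge1$ at the crossing. Each return takes a time greater than $2$, so (\ref{V}) and (\ref{moments}) give the two conditions on the iterates. The fixed point is the required solution. For $D=0$, let $D\downarrow0$ at fixed $g$. The periods stay bounded above and below, and a convergent subsequence gives a periodic solution of Eq.~(\ref{mf}). This ends the proof.

We now discuss the consequences and compare them with earlier work. Write $w=\omega+\sigma\chi$, where $\chi$ has a fixed distribution and $\sigma$ measures the diversity. If $\chi$ has zero mean and unit variance, then $\Prob(|\nu|>r)=o(\sigma^2)$ and (c) applies. Equation (\ref{taylor}) and dominated convergence place the threshold at
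\begin{equation}\label{finite}
\omega_c=1-\frac D{4C}-\frac{\sigma^2}{2C^2}+o(D+\sigma^2).
\end{equation}
The two terms are those that the closures of Refs.~\cite{gauss,komin} lead one to expect, and they are now proved for every $C>0$. To relate them to $\rho$, repeat the core computation with $1-\cos x+(\nu/C)\sin x$ in place of $U$. Its image under $\mathcal L$ is $D/2+\nu^2/C-Cx^2$, with the same remainder. Near threshold this gives $1-\langle\rho\rangle=D/4C+\sigma^2/2C^2$ to leading order in the bottleneck. Thus $\Gamma\simeq\omega-\rho$, and both the threshold $\omega=\rho$ and the frequency $\sqrt{(\omega/\rho)^2-1}$ of Ref.~\cite{tstc} are asymptotically exact.

Heavy tails change this conclusion. The sum $\kappa(1+\nu)+\kappa(1-\nu)$ behaves as $\nu^2/C^2$ for small $\nu$ but as $-C^2/\nu^2$ for large $\nu$. A symmetric pair of slightly detuned units pushes the ensemble forward, whereas a strongly detuned pair holds it back. Let $\chi$ be symmetric, with $\Prob(|\chi|>u)\sim u^{-\alpha}$ and $0<\alpha<2$. Then $\sigma^{-\alpha}\Prob(\sigma|\chi|>\nu)$ tends to $\nu^{-\alpha}$ and is bounded by $K\nu^{-\alpha}$, so that
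\[
\E\,\kappa=\omega-1+\frac{\alpha\sigma^\alpha}2\int_0^\infty\frac{\kappa(1+\nu)+\kappa(1-\nu)}{\nu^{1+\alpha}}\,d\nu+o(\sigma^\alpha+|1-\omega|).
\]

To find the sign of the integral, note that $\kappa=C\,{\rm Im}\,m$ on the real axis, where $m(w)=(w-\sqrt{w^2-a^2})/(1-iC)$ is bounded and analytic in the upper half-plane. This is the usual response of locked and drifting units to a constant field, which also underlies the stationary equations of Ref.~\cite{lct}. For $\alpha<1$, rotate the contours in $\int_0^\infty[m(1\pm\nu)-1]\nu^{-1-\alpha}d\nu$ to $\nu=\pm i\gamma$. This produces the factors $e^{\mp i\pi\alpha/2}$, and adding the imaginary parts gives
\[
\int_0^\infty\frac{\kappa(1+\nu)+\kappa(1-\nu)}{\nu^{1+\alpha}}\,d\nu=2\cos\frac{\pi\alpha}2\int_0^\infty\frac{C\,{\rm Im}\,m(1+i\gamma)}{\gamma^{1+\alpha}}\,d\gamma .
\]
From $m(1)=1$, $m'(1)=i/C$ and (\ref{taylor}) we have $C\,{\rm Im}\,m(1+i\gamma)=-\gamma^2/2C^2+O(\gamma^3)$. Both sides are therefore analytic for $0<\alpha<2$, and the identity holds in that whole range. Furthermore, $2w=(1-iC)m+(1+iC)/m$. A real value of $m$ with ${\rm Re}\,w=1$ would force $m+1/m=2$, and hence $w=1$. So ${\rm Im}\,m(1+i\gamma)$ is negative for all $\gamma>0$, and the threshold is
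\begin{equation}\label{heavy}
\omega_c=1-\frac D{4C}+Q\cos\frac{\pi\alpha}2\;\sigma^\alpha+o(D+\sigma^\alpha),\qquad
Q=\alpha C\int_0^\infty\frac{|{\rm Im}\,m(1+i\gamma)|}{\gamma^{1+\alpha}}\,d\gamma>0 .
\end{equation}
For $1<\alpha<2$, diversity induces firing at every coupling, although the variance is infinite. For $\alpha=1$, which includes the Lorentzian, its effect vanishes at this order. For $\alpha<1$ it raises the threshold. An ensemble that would fire because of noise can then be kept at rest by adding diversity, even though both degrade the entrainment.

For an important class of distributions, the absence of firing extends to diversity of any size. \emph{Let $D=0$, and let $g$ be any mixture of Lorentzians centered at $\omega$, with $|\omega|<1$. If the initial phases are independent of the frequencies and lie in $[-\pi/2,\pi/2]$, then ${\rm Re}\,z(t)>0$ for all $t>0$.}

To prove this, put $h=1+Cz$. The variable $Z=e^{i\phi}$ obeys $\dot Z=iwZ+(h-\bar hZ^2)/2$. For ${\rm Im}\,w\ge0$ this equation preserves the closed unit disk, so $Z$ is a bounded analytic function of $w$. As in the method of Ott and Antonsen \cite{oa}, its average over a Lorentzian of half-width $\gamma$ equals its value at $w=\omega+i\gamma$. Thus $z$ is an average of such values. At a point $Z=iu$ of the imaginary axis,
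\[
{\rm Re}\,\dot Z=\tfrac12(1+u^2)\,{\rm Re}\,h-\omega u ,
\]
which is positive whenever ${\rm Re}\,h>|\omega|$. While this inequality holds, all these values lie in the right half-disk, strictly so for $t>0$. But then ${\rm Re}\,h\ge1$, and the inequality can never fail.

The symmetric stable laws with $\alpha\le1$ are such mixtures, by Bernstein's theorem, because $e^{-k^\alpha}$ is completely monotone. Together with (\ref{finite}) and (\ref{heavy}), this classifies the symmetric stable family. At any coupling, diversity alone can make a resting ensemble fire for some $\omega\in(0,1)$ if and only if $\alpha>1$.

Finally, we show that firing ends when the disorder is strong. We adapt an energy that Dietert used for the incoherent state of the Kuramoto model \cite{dietert}. For $D>0$ the phase densities are smooth at positive times, uniformly in $w$, and the modes $z_n=\E[e^{in\phi}|w]$ obey
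\[
\dot z_n=\left(inw-\tfrac12Dn^2\right)z_n+\tfrac n2\left(hz_{n-1}-\bar hz_{n+1}\right).
\]
Let $z_n+d_n$ be a second solution, with mean field $z+\delta z$. With sums over $n\ge1$ and the norm of $L^2(g)$, set $\mathcal E=\sum\|z_n\|^2/n$, $\mathcal F=\sum\|d_n\|^2/n$ and $\mathcal G=\sum n\|d_n\|^2$. The weight $1/n$ makes the terms that couple neighboring modes telescope. With $c=1+\sqrt2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{energy}
\dot{\mathcal E}\le-D\mathcal E+|h|\,\|z_0\|\sqrt{\mathcal E},\qquad
\dot{\mathcal F}\le-D\mathcal G+C|\delta z|\sqrt{\mathcal G}\,\big(\|z_0\|+c\sqrt{\mathcal E}\big).
\end{equation}
Here $\|z_0\|=1$, $|h|\le1+C\sqrt{\mathcal E}$ and $|\delta z|^2\le\mathcal G$. For $D>C$ the first inequality gives $\limsup\sqrt{\mathcal E}\le1/(D-C)$. The second then makes $|\delta z|^2$ integrable in time, provided that
\begin{equation}\label{largeD}
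D>C+\sqrt{cC}.
\end{equation}

If $g$ has a square-integrable density, we may instead use the modes $\E\,e^{in\phi+iwk}$, with the $L^2$ norm over $k>0$. Then $\|z_0\|=G\equiv(\pi\int g^2)^{1/2}$. The factor $inw$ becomes $n\partial_k$, whose boundary terms allow us to add $-|z|^2$ and $-|\delta z|^2$ to the two right-hand sides of (\ref{energy}). Now $\limsup\sqrt{\mathcal E}\le(1+C)G/D$, and $|\delta z|^2$ is integrable provided that
\begin{equation}\label{largeS}
CG\left[1+c(1+C)/D\right]<2\sqrt D .
\end{equation}
As $G\propto\sigma^{-1/2}$, this holds for large diversity at any $D>0$.

The mean field is uniformly continuous in time, so $\delta z\to0$ in both cases. A stationary solution exists, by Brouwer's theorem applied to the map that sends a constant field to the mean field of its invariant law. Under (\ref{largeD}) or (\ref{largeS}), therefore, $z(t)$ tends to the same constant from every initial condition. By the inequality for $\mathcal E$, this constant vanishes as $D$ or $\sigma$ grows. When $g$ has mean $\omega$, the mean rotation rate $\omega-{\rm Im}\,z$ then approaches $\omega$, so the units keep firing, but incoherently. The three regimes of Ref.~\cite{tstc} (rest, coherent firing and incoherent firing) thus all occur at every coupling, once $\omega<1$ is close enough to $1$. They are reached by increasing the noise or, at small fixed noise, a diversity with finite variance and square-integrable density.

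In summary, the onset of global firing under weak disorder is decided by the sign of $\Gamma$ in Eq.~(\ref{gamma}), for any coupling and any frequency distribution. Noise and diversity are interchangeable when the variance is finite, and they act in opposite directions when the tail index is below one. The threshold has been obtained to leading order in the disorder. We have not proved that the periodic solution is unique or asymptotically stable, as is known for slow intrinsic dynamics \cite{gppp,glp}, and we have bounded the second transition without locating it.

\begin{thebibliography}{99}
\bibitem{lindner} B. Lindner, J. Garc\'{\i}a-Ojalvo, A. Neiman and L. Schimansky-Geier, Phys. Rep. {\bf 392}, 321 (2004).
\bibitem{sk} S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. {\bf 75}, 1105 (1986).
\bibitem{gauss} C. Kurrer and K. Schulten, Phys. Rev. E {\bf 51}, 6213 (1995); M. A. Zaks, A. B. Neiman, S. Feistel and L. Schimansky-Geier, Phys. Rev. E {\bf 68}, 066206 (2003).
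\bibitem{gppp} G. Giacomin, K. Pakdaman, X. Pellegrin and C. Poquet, SIAM J. Math. Anal. {\bf 44}, 4165 (2012); arXiv:1106.0758.
\bibitem{glp} G. Giacomin, E. Lu\c{c}on and C. Poquet, J. Dyn. Diff. Equat. {\bf 26}, 333 (2014); arXiv:1111.3581.
\bibitem{lp} E. Lu\c{c}on and C. Poquet, Commun. Math. Phys. {\bf 373}, 907 (2020).
\bibitem{cartwright} J. H. E. Cartwright, Phys. Rev. E {\bf 62}, 1149 (2000).
\bibitem{tstc} C. J. Tessone, A. Scir\`e, R. Toral and P. Colet, arXiv:cond-mat/0505465; Phys. Rev. E {\bf 75}, 016203 (2007).
\bibitem{komin} N. Komin and R. Toral, Phys. Rev. E {\bf 82}, 051127 (2010); arXiv:1007.4664.
\bibitem{childs} L. M. Childs and S. H. Strogatz, Chaos {\bf 18}, 043128 (2008).
\bibitem{lct} L. F. Lafuerza, P. Colet and R. Toral, Phys. Rev. Lett. {\bf 105}, 084101 (2010); arXiv:1005.0934.
\bibitem{pietras} B. Pietras and E. Montbri\'o, arXiv:2409.18278.
\bibitem{klinshov} V. Klinshov and I. Franovi\'c, Phys. Rev. E {\bf 100}, 062211 (2019).
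\bibitem{dpdh} P. Dai Pra and F. den Hollander, J. Stat. Phys. {\bf 84}, 735 (1996).
\bibitem{mobius} S. Watanabe and S. H. Strogatz, Physica D {\bf 74}, 197 (1994); S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos {\bf 19}, 043104 (2009).
\bibitem{horn} W. A. Horn, Trans. Amer. Math. Soc. {\bf 149}, 391 (1970).
\bibitem{oa} E. Ott and T. M. Antonsen, Chaos {\bf 18}, 037113 (2008).
\bibitem{dietert} H. Dietert, J. Math. Pures Appl. {\bf 105}, 451 (2016); arXiv:1411.3752.
\end{thebibliography}

\end{document}
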